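\documentclass[prd,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{Constraining Noncommutative Gravity with the Self-Gravity of \\ Isolated and Binary Pulsars}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the model of noncommutative gravity that has been tested with gravitational waves, a body of mass $m$ carries a quadrupole of order $\Lambda^2m^3$ along a fixed direction, where $\Lambda$ is the size of the time-space part $\theta^{0i}$ of the noncommutative tensor in Planck units. The best existing bound is $\sqrt\Lambda<0.46$. Earlier analyses keep the action of this quadrupole on a companion and drop its action on the body itself. We compute that self-interaction for a neutron star, at leading order in compactness and rotation, both for the published point source and for a source spread over the star. It (i) makes the spin of an isolated star precess and (ii) makes the inertial mass anisotropic. We derive lower bounds on both effects that hold for any equation of state. For a randomly oriented tensor, published pulse widths of PSR B1937+21 then give $\sqrt\Lambda<2.5\times10^{-3}$ at 95\% confidence, an improvement by a factor of 180. The Crab pulsar provides a check at $5\times10^{-3}$. The timing of PSR B1913+16 limits the length scale of the space-space part $\theta^{ij}$, which earlier tests of the model left free, to $0.12$ Planck lengths.
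\end{abstract}

\maketitle

\section{Introduction}

Gravitational wave (GW) catalogs \cite{GWTC5} and radio pulsars \cite{FreireWex} now supply the most precise tests of general relativity (GR) with compact objects. The two are complementary. A merger reaches high velocities but is observed only briefly, while a pulsar can be followed for $10^{11}$ rotations, over which a very small torque accumulates.

One idea that both can test is that spacetime coordinates do not commute \cite{Snyder,Douglas}. In its canonical form,
\begin{equation}
[\hat x^\mu,\hat x^\nu]=i\theta^{\mu\nu},
\end{equation}
with $\theta^{\mu\nu}$ constant. We describe its six components by two dimensionless vectors,
\begin{equation}
E^i=\Lambda\theta^i=\frac{\theta^{0i}}{l_pt_p},\qquad
\epsilon^{ijk}B^k=\frac{\theta^{ij}}{l_p^2},
\end{equation}
where $\bs\theta$ is a unit vector and $l_p$, $t_p$ are the Planck length and time. We write $\Lambda_B=|\bs B|$.

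Kobakhidze, Lagger and Manning \cite{KLM} derived the $\mathcal O(\theta^2)$ correction to the energy-momentum tensor of a massive body. It enters the dynamics of a binary at second post-Newtonian (2PN) order, and GW150914 gave them $\sqrt\Lambda\lesssim3.5$. Jenks, Yagi and Alexander \cite{JYA} allowed for a general direction $\bs\theta$ and applied the model to neutron stars as well as black holes. They found bounds of order unity from four GW events and a weaker one from the double pulsar, and they left preferred-frame effects and $\theta^{ij}$ as open problems. Song \emph{et al.}\ \cite{Song} later obtained $\sqrt\Lambda<0.46$ at 95\% credibility from GW190814, using the waveform for $\bs\theta$ normal to the orbit. This remains the best bound on the model \cite{XG}.

These works treat the bodies as points and remove their self-fields by Hadamard regularization. Here we keep the self-field of a neutron star, which is finite. Its effects do not fall off with orbital separation and do not even require a companion. Combined with published pulsar measurements, they give
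\begin{equation}
\sqrt\Lambda<2.5\times10^{-3},\qquad \sqrt{\Lambda_B}<0.12 .
\end{equation}
The first bound improves on Ref.~\cite{Song} by nine orders of magnitude in the coupling $\Lambda^2$. The second is, to our knowledge, the first on $\theta^{ij}$ in this model. No new coupling is introduced. We do need to say where the noncommutative source sits inside the star, and the bounds hold for both natural choices.

Several of our tools come from other settings. Nordtvedt \cite{Nordtvedt} showed that an anisotropic self-energy makes a rotating star precess, and Shao \emph{et al.}\ \cite{Shao13} turned this into a pulse-profile test of the preferred-frame parameter $\alpha_2$. We use their measurements. Pulsars have also been used to bound preferred-frame orbital precession \cite{ShaoWex} and anisotropic inertia \cite{Altschul,Jennings,Shao19}. Self-energy loops are known to generate Lorentz-violating dispersion relations in noncommutative field theory \cite{Minwalla,Anisimov}. Our effect is a classical counterpart in which the stellar radius replaces the unknown cutoff.

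Section~\ref{sec:self} derives the self-energy of a rotating star. Section~\ref{sec:spin} obtains the spin precession and the bound on $\sqrt\Lambda$. Section~\ref{sec:binary} treats binary pulsars and $\theta^{ij}$, and Section~\ref{sec:concl} collects the results and their assumptions. Two inequalities are proved in the appendices. We set $c=G=1$.

\section{Noncommutative Corrections to the Self-Energy}\label{sec:self}

The model keeps the Einstein equations and modifies their source. According to Eq.~(9) of Ref.~\cite{KLM}, the Moyal product multiplies the Fourier transform of the energy-momentum tensor of a body by
\begin{equation}\label{eq:factor}
1-\tfrac12(d^\mu q_\mu)^2,\qquad
d^\mu=\frac{m}{2l_p^2}\,\theta^{\mu\nu}u_\nu .
\end{equation}
Here $q_\mu$ is the wave vector, and $m$ and $u^\mu$ are the mass and four-velocity of the body. In its rest frame $d^0=0$ and $\bs d=m\Lambda\bs\theta/2$. We work in that frame until Section~\ref{sec:binary}. The correction to the mass density is
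\begin{equation}\label{eq:drho}
\delta\rho=\tfrac12(\bs d\cdot\nabla)^2\tilde\rho ,
\end{equation}
and for a star of density $\rho$ we consider
\begin{equation}
\text{(P)}\quad\tilde\rho=m\,\delta^3(\bs x),\qquad\quad
\text{(S)}\quad\tilde\rho=\rho .
\end{equation}
Prescription P is the point source of Refs.~\cite{KLM,JYA,Song}, placed at the center of mass.\footnote{The delta function is understood as smoothed over a length much smaller than the star but much larger than $m\Lambda^{2/3}$, so that its potential is a perturbation everywhere. At our bound on $\Lambda$, $m\Lambda^{2/3}$ is about a meter.} Prescription S lets the factor \eqref{eq:factor} multiply the form factor of the star. The two sources have the same quadrupole moment.

The source couples to the metric perturbation through $\delta S=\frac12\int h_{\mu\nu}\delta T^{\mu\nu}d^4x$. Because the GR action is stationary, the $\mathcal O(\theta^2)$ change in the effective action is $\delta S$ evaluated on the unperturbed fields and stellar structure. At Newtonian order $h_{00}=2U$, where $\nabla^2U=-4\pi\rho$. For bodies labeled by $a$ and $b$ this gives
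\begin{equation}\label{eq:dL}
\delta L=\sum_{a,b}\int\delta\rho_a\,U_b\,d^3x .
\end{equation}
For two distant bodies with separation $r\bs n$, the terms with $a\ne b$ add up to
\begin{equation}\label{eq:2PN}
\frac{3\Lambda^2m_1m_2(m_1^2+m_2^2)}{8r^3}\left[(\bs n\cdot\bs\theta)^2-\frac13\right],
\end{equation}
which is the 2PN Lagrangian of Refs.~\cite{KLM,JYA}. The terms with $a=b$ are the ones that regularization removes. Each shifts the energy of a star by $\delta m=\mathcal B(\rho,\tilde\rho)$, where
\begin{equation}
\mathcal B(f,g)=-\frac12\int f\,(\bs d\cdot\nabla)^2U[g]\,d^3x
\end{equation}
and $U[g]$ is the Newtonian potential of $g$. The form $\mathcal B$ is symmetric.

Let $g$ be spherical, with enclosed mass $m_g(r)$, and from here on write $\bs x=r\bs n$ for the position within the star. Using $U'=-m_g/r^2$ and Poisson's equation, we find
\begin{multline}\label{eq:V}
\tfrac12(\bs d\cdot\nabla)^2U[g]\\
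=d^2\left[-\frac{2\pi}{3}g+\left(\frac{m_g}{r^3}-\frac{4\pi}{3}g\right)P_2(\bs n\cdot\bs\theta)\right].
\end{multline}
For $g=m\delta^3(\bs x)$ and $r>0$ this is the potential in Eq.~(22) of Ref.~\cite{KLM}. We now let it act on the matter of the star itself.

Consider a fluid star of radius $R$ that rotates slowly and uniformly with angular velocity $\Omega\bs s$, where $|\bs s|=1$. Its density is
\begin{equation}
\rho=\rho_0(r)+\rho_2(r)P_2(\bs n\cdot\bs s),
\end{equation}
with $\rho_2=\mathcal O(\Omega^2)$. We assume only that $\rho_0$ is bounded and does not increase outward. Density jumps, including one at the surface, are treated as limits of continuous profiles. With $m_r$ the mass inside $r$, define
\begin{equation}\label{eq:F}
F(r)=\frac{m_r-\frac{4\pi}3r^3\rho_0}{m},\qquad
dF=\frac{4\pi r^3}{3m}\,|d\rho_0| .
\end{equation}
The function $F$ rises from 0 at the center to 1 at the surface, so $dF$ is a probability measure.

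To find $\rho_2$ we use Clairaut's theory of rotating fluids \cite{PoissonWill} in integral form. Write the coefficient of $P_2(\bs n\cdot\bs s)$ in the gravitational plus centrifugal potential as
\begin{equation}\label{eq:Adef}
U_2-\tfrac13\Omega^2r^2=-\tfrac13\Omega^2r^2A(r).
\end{equation}
The density is constant on the level surfaces of this total potential, so $\rho_2$ equals $\rho_0'/U_0'$ times Eq.~\eqref{eq:Adef}. That is,
\begin{equation}\label{eq:rho2}
\rho_2\,dr=-\frac{\Omega^2}{4\pi}\,r\,d\chi,\qquad
d\chi\equiv\frac{m}{m_r}A\,dF .
\end{equation}
Inserting this into $U_2=\frac{4\pi}5\int\rho_2(r')\,r'^2\,r_<^2r_>^{-3}\,dr'$ gives
\begin{equation}\label{eq:A}
A(r)=1+\frac35\int\min\!\left(1,\frac{r'^5}{r^5}\right)d\chi(r').
\end{equation}

The self-energy now follows from Eqs.~\eqref{eq:V} and \eqref{eq:rho2}, because the integral of $P_2(\bs n\cdot\bs s)P_2(\bs n\cdot\bs\theta)$ over the unit sphere is $\frac{4\pi}5P_2(\bs s\cdot\bs\theta)$. The coefficient of $P_2$ inside the square brackets of Eq.~\eqref{eq:V} is $m/r^3$ for P and $mF/r^3$ for S. In case S the cross term between $\rho_0$ and $\rho_2$ occurs twice. The result is
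\begin{equation}\label{eq:dm}
\frac{\delta m}{m}=\Lambda^2\left[\sigma+\frac{\kappa}{20}\,m^2\Omega^2\,P_2(\bs s\cdot\bs\theta)\right],
\end{equation}
where
\begin{align}
\sigma_{\rm P}&=\frac\pi6m^2\rho_0(0), &
\kappa_{\rm P}&=\int d\chi,\label{eq:P}\\
\sigma_{\rm S}&=\frac\pi6m\int\rho_0^2\,d^3x, &
\kappa_{\rm S}&=2\int F\,d\chi .\label{eq:S}
\end{align}

The central density is at least $m^{-1}\int\rho_0^2\,d^3x$. By the Cauchy--Schwarz inequality this is in turn at least the mean density $3m/(4\pi R^3)$. In both cases, therefore,
\begin{equation}\label{eq:sigmabound}
\sigma\ge\frac{C^3}{8},\qquad C\equiv\frac mR .
\end{equation}

A homogeneous star provides a check. For it, Eq.~\eqref{eq:A} gives $A=\kappa=5/2$. The same result follows from the interior potential $U=\text{const}-\pi\rho\sum_iA_ix_i^2$ of a Maclaurin spheroid \cite{Chandra}, which gives $\delta m=\pi\rho m\sum_iA_id_i^2$ in both prescriptions. For small eccentricity $e_s$ one has $A_3-A_1=2e_s^2/5$ and $\Omega^2=8\pi\rho e_s^2/15$. The orientation-dependent energy is then $\frac34m\Omega^2(\bs d\cdot\bs s)^2$, in agreement with Eq.~\eqref{eq:dm}.

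\section{Isolated Pulsar Constraints}\label{sec:spin}

The second term of Eq.~\eqref{eq:dm} depends on the direction of the spin. We derive the resulting precession and then compare it with the observed stability of pulse profiles.

\subsection{Spin Precession}

The torque on the star is $-\bs s\times\partial(\delta m)/\partial\bs s$. Its angular momentum is $I\Omega\bs s$, with $I$ the moment of inertia. Hence
\begin{equation}\label{eq:prec}
\frac{d\bs s}{dt}=b\,\Omega\Lambda^2\,(\bs s\cdot\bs\theta)\;\bs\theta\times\bs s,\qquad
b\equiv\frac{3\kappa m^3}{20I}.
\end{equation}
The spin precesses uniformly about $\bs\theta$. Appendix~\ref{app:b} shows that, for both prescriptions and every allowed density profile,
\begin{equation}\label{eq:bbound}
b>0.7\,C^2 .
\end{equation}
Table~\ref{tab:coef} compares this bound with two solvable models. For the $n=1$ polytrope, a common approximation to a neutron star, set $\xi=\pi r/R$. In terms of spherical Bessel functions, $\rho_0\propto j_0(\xi)$, $F=\xi^3j_2/(3\pi)$ and $A=5\pi^2j_2/\xi^2$, while $I=\frac23(1-6/\pi^2)mR^2$.

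\begin{table}[t]
\caption{Self-energy and precession coefficients for two stellar models, and the lower bounds used in our constraints.}\label{tab:coef}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $\sigma/C^3$ & $\kappa$ & $b/C^2$\\ \hline
Homogeneous, P or S & $1/8$ & $5/2$ & $0.94$\\
$n=1$ polytrope, P & $\pi^2/24$ & $5(\pi^2-3)/9$ & $2.19$\\
$n=1$ polytrope, S & $\pi^2/48$ & $5(\pi^2-6)/9$ & $1.23$\\
Lower bound & $1/8$ & $1$ & $0.70$
\end{tabular}
\end{ruledtabular}
\end{table}

Precession changes the angle $\zeta$ between the spin and the line of sight $\bs k$. Consider observations over $|t|\le T/2$. Let $\bs s$ and $\zeta_0$ refer to $t=0$, and define
\begin{equation}
\bs N=\frac{\bs k\times\bs s}{\sin\zeta_0},\qquad X=b\,\Omega\Lambda^2T .
\end{equation}
The spins at $t=\pm T/2$ are obtained by rotating $\bs s$ about $\bs\theta$ through $\pm\phi$, with $\phi=\frac12X\,\bs s\cdot\bs\theta$. They differ by $2\sin\phi\;\bs\theta\times\bs s$, so the two values of $\cos\zeta$ differ in magnitude by $2\sin\zeta_0\,|\bs N\cdot\bs\theta|\,|\sin\phi|$.

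Suppose that $\zeta$ stays within a small interval of width $\Delta\zeta$. Using $|\sin\phi|\ge|\phi|(1-\phi^2/6)$, we obtain
\begin{equation}\label{eq:excursion}
\Delta\zeta\ge X\left(1-\frac{X^2}{24}\right)\left|(\bs s\cdot\bs\theta)(\bs N\cdot\bs\theta)\right|,
\end{equation}
up to a relative correction of order $\Delta\zeta$.

\subsection{Bounds on $\sqrt\Lambda$}

The angular factor in Eq.~\eqref{eq:excursion} vanishes for special orientations, as do the corresponding factors in Ref.~\cite{JYA}. We include these orientations in the confidence level by taking the orientation of the pulsar relative to $\theta^{\mu\nu}$ to be uniformly random.

Let $K$ be a symmetric matrix whose largest and smallest eigenvalues differ by $\lambda>0$, and let $(\bs a_1,\bs a_2)$ be a uniformly random orthonormal pair. Appendix~\ref{app:prob} shows that, for $0<\tau<1$,
\begin{equation}\label{eq:prob}
\Pr\big(|\bs a_1\cdot K\bs a_2|<\tau\lambda\big)\le\tau\left(1+\ln\frac4\tau\right).
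\end{equation}
We use $\tau=0.004$ throughout, for which the right side is below $3.2\%$.

Apply this with $K^{ij}=\theta^i\theta^j$ and the pair $(\bs s,\bs N)$. For $X=0.63$, Eq.~\eqref{eq:excursion} gives $\Delta\zeta>0.14^\circ$ with probability at least $96.8\%$. The same holds for every larger $X$, because the argument can then be applied to a shorter interval centered on $t=0$. An observed excursion below $0.14^\circ$ therefore implies, at this confidence,
\begin{equation}\label{eq:master}
\Lambda^2<\frac{0.63}{b\,\Omega T}.
\end{equation}

We take $m\ge1.15M_\odot$, which is below the lightest precisely measured neutron star mass \cite{Martinez}, and $R\le14$ km \cite{Radius}. Then $C>0.12$, and Eq.~\eqref{eq:bbound} gives $b>0.010$.

PSR B1937+21 is an isolated pulsar with $\Omega=4033\ {\rm s^{-1}}$. Shao \emph{et al.}\ \cite{Shao13} followed its profile from MJD 50693 to 55725, so $T=13.8\ {\rm yr}=4.35\times10^8$ s, and found no evolution. For the widths of the main pulse and the interpulse their Table 1 gives
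\begin{align}
W_1&=8.281^\circ, & \dot W_1&=(-3.2\pm3.4)\ {\rm mdeg/yr},\nonumber\\
W_2&=10.245^\circ, & \dot W_2&=(3.5\pm6.6)\ {\rm mdeg/yr},
\end{align}
together with $\zeta=80^\circ\pm3^\circ$. They model each beam as a fixed cone inclined by $\alpha$ to the spin. Their Eq.~(10) then reads
\begin{equation}\label{eq:cone}
\frac12\sin\frac W2\;\dot W=\left(\cot\zeta\cos\frac W2-\cot\alpha\right)\dot\zeta .
\end{equation}

In their geometry the two pulses come from opposite poles, so $\cot\alpha_2=-\cot\alpha_1$. Adding the two copies of Eq.~\eqref{eq:cone} eliminates the poorly known angle $\alpha$:
\begin{align}
1.993\,\dot\zeta\cot\zeta&=0.0361\,\dot W_1+0.0446\,\dot W_2\nonumber\\
&=(0.04\pm0.32)\ {\rm mdeg/yr},
\end{align}
where we treat the errors as independent and Gaussian. At three standard deviations the right side is below $1.0$ mdeg/yr in magnitude. Also, $\zeta<87^\circ$ at 99\% confidence. Thus $|\dot\zeta|<9.6$ mdeg/yr. The time series in Ref.~\cite{Shao13} show no evolution of any other form, so we take the drift allowed by this fit as the limit on the total excursion, $\Delta\zeta<0.14^\circ$.

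Equation~\eqref{eq:master} now gives $\Lambda^2<3.6\times10^{-11}$, or
\begin{equation}\label{eq:main}
\sqrt\Lambda<2.5\times10^{-3}\qquad(95\%\ \text{confidence}).
\end{equation}
The probabilities that the steps fail are at most $3.2\%$ for the orientation, $0.3\%$ for the widths and $1.0\%$ for $\zeta$, which sum to less than $5\%$.

The bound scales as $(\Delta\zeta/b)^{1/4}$, so it depends weakly on the modeling. Relativistic and rapid-rotation corrections to $b$ are of relative order $C$ and $\Omega^2R^3/m$, each roughly $0.1$--$0.3$. We have not computed them, but even a factor of two in $b$ or in the beam model would move Eq.~\eqref{eq:main} by only about $20\%$.

The assumption of random orientation needs one comment. Equation~\eqref{eq:prec} maps an isotropic distribution of spins to itself, so past precession does not bias it. PSR B1937+21, however, was spun up by prolonged accretion. Precession during that phase could have averaged away the accreted angular momentum transverse to $\bs\theta$, leaving $\bs s$ nearly parallel to $\bs\theta$. We therefore check the result with the Crab pulsar, which was never recycled and has $\Omega\simeq187\ {\rm s^{-1}}$.

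Over $T=22$ yr, the separation $\Phi\simeq145^\circ$ of the two Crab pulses grew steadily at $0.62^\circ\pm0.03^\circ$ per century \cite{Lyne}. This is usually ascribed to motion of the magnetic axis. To obtain a limit we ascribe all of it to $\zeta$, assuming no accidental cancellation between larger drifts of $\alpha$ and $\zeta$. The striped-wind relation $\cos(\Phi/2)=|\cot\alpha\cot\zeta|$ \cite{Kirk,Petri} gives
\begin{equation}
\Delta\zeta=\tfrac14|\sin2\zeta|\tan(\Phi/2)\,\Delta\Phi<0.82\,\Delta\Phi .
\end{equation}
At three standard deviations $\Delta\Phi<0.16^\circ$, so again $\Delta\zeta<0.14^\circ$. Equation~\eqref{eq:master} gives $\Lambda^2\lesssim5\times10^{-10}$, or
\begin{equation}\label{eq:crab}
\sqrt\Lambda\lesssim5\times10^{-3}.
\end{equation}
This check uses a different star and emission model, and it is still about 90 times stronger than the GW bound.

\section{Binary Pulsar Constraints}\label{sec:binary}

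A star at rest responds only to $\theta^{0i}$. A star in orbit has a changing rest frame, so it also responds to $\theta^{ij}$. We derive the resulting motion of the orbital plane and apply it to PSR B1913+16. This test uses timing and needs no beam model.

\subsection{Precession of the Orbital Plane}

The unperturbed theory is Lorentz invariant, and $\delta S$ is a scalar when $\theta^{\mu\nu}$ is transformed as a tensor. The self-energy of a moving star is therefore Eq.~\eqref{eq:dm} with $\Lambda$ replaced by its rest-frame value $\Lambda_u$. The stars considered here rotate slowly, so we keep only $\sigma$. The orbital period is much longer than their internal time scales, and each is described by a point particle with a velocity-dependent mass, as in other preferred-frame theories \cite{Foster}:
\begin{equation}\label{eq:action}
S=-\int m\,(1+\sigma\Lambda_u^2)\,ds .
\end{equation}
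Here $s$ is proper time and $\Lambda_u^2=4d^\mu d_\mu/m^2$.

For velocity $\bs v$, Eq.~\eqref{eq:factor} gives\footnote{The position-space source in Refs.~\cite{KLM,JYA} is obtained by setting $q^0=0$. This is exact in the rest frame and sufficient at their order. For a moving body $q^0=\bs v\cdot\bs q$, and the covariant form \eqref{eq:factor} must be used.}
\begin{align}
\Lambda_u^2&=\frac{|\bs E+\bs v\times\bs B|^2-(\bs v\cdot\bs E)^2}{1-v^2}\nonumber\\
&=\Lambda^2+2\bs v\cdot(\bs B\times\bs E)+v^2(\Lambda^2+\Lambda_B^2)\nonumber\\
&\quad-\bs v\cdot K\bs v+\mathcal O(v^3),\label{eq:Lu}
\end{align}
where $\bs E$ and $\bs B$ now refer to the center-of-mass frame of the binary and
\begin{equation}
K^{ij}=E^iE^j+B^iB^j .
\end{equation}
This matrix is positive semidefinite and has rank at most two, so its smallest eigenvalue is zero. The spread of its eigenvalues thus obeys
\begin{equation}\label{eq:lambda}
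\lambda\ge\max(\Lambda^2,\Lambda_B^2).
\end{equation}
In particular, no choice of $\bs E$ and $\bs B$ makes their anisotropies cancel.

Only the $K$ term of Eq.~\eqref{eq:Lu} exerts a torque at Newtonian order. The term linear in $\bs v$ is a total time derivative, and the isotropic terms rescale the inertial and gravitational masses. As in Ref.~\cite{KLM}, we take $\theta^{\mu\nu}$ to be constant in harmonic coordinates. The field of the companion is then $h_{00}=2U$, $h_{ij}=2U\delta_{ij}$. It rescales $\bs E$ and $\bs B$ by scalar factors $1+\mathcal O(U)$, which adds only a central force.

Let $M=m_1+m_2$ and $\mu=m_1m_2/M$, and let $\bs v$ now denote the relative velocity. With $\bs v_1=m_2\bs v/M$ and $\bs v_2=-m_1\bs v/M$, the anisotropic part of the Lagrangian is
\begin{equation}\label{eq:Laniso}
\delta L=\mu\bar\sigma\,\bs v\cdot K\bs v,\qquad
\bar\sigma=\frac{m_2\sigma_1+m_1\sigma_2}{M}.
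\end{equation}
It enters at Newtonian order in the orbital velocity, two PN orders below Eq.~\eqref{eq:2PN}.

The corresponding Hamiltonian perturbation is $-\bar\sigma\,\bs p\cdot K\bs p/\mu$. Hamilton's equations give, for $\bs L=\bs r\times\bs p$,
\begin{equation}
\dot{\bs L}=2\mu\bar\sigma\,\bs v\times K\bs v .
\end{equation}
The part of this torque in the orbital plane is $2\mu\bar\sigma(\hat{\bs L}\cdot K\bs v)\,\bs v\times\hat{\bs L}$. Define the inclination by $\cos\iota=\bs k\cdot\hat{\bs L}$ and the line of nodes by $\bs N=\bs k\times\hat{\bs L}/\sin\iota$. Then
\begin{equation}
\dot\iota=\frac{2\mu\bar\sigma}{|\bs L|}\,(\hat{\bs L}\cdot K\bs v)(\bs v\cdot\bs N).
\end{equation}

Consider a Kepler orbit with semimajor axis $a$, mean motion $n_b$ and eccentricity $e$, and set $\eta=\sqrt{1-e^2}$. Let $\bs e_P$ point to the pericenter and let $\bs e_Q=\hat{\bs L}\times\bs e_P$. In terms of the eccentric anomaly $u$,
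\begin{equation}
\bs v=n_ba\,\frac{-\sin u\;\bs e_P+\eta\cos u\;\bs e_Q}{1-e\cos u}.
\end{equation}
Averaging with $n_b\,dt=(1-e\cos u)\,du$ gives
\begin{equation}
\langle v^iv^j\rangle=\frac{n_b^2a^2}{1+\eta}\left(e_P^ie_P^j+\eta\,e_Q^ie_Q^j\right).
\end{equation}
Since $|\bs L|=\mu n_ba^2\eta$, we arrive at
\begin{align}
\langle\dot\iota\rangle&=\bar\sigma n_b\,\hat{\bs L}\cdot K\bs w,\label{eq:idot}\\
\bs w&=\frac{2}{1+\eta}\left[\frac{\bs N\cdot\bs e_P}{\eta}\,\bs e_P+(\bs N\cdot\bs e_Q)\,\bs e_Q\right].
\end{align}

The vector $\bs w$ changes as the pericenter advances, but $\bs w\cdot\bs N\ge2/(1+\eta)$ at all times. Its average over any interval is therefore a vector in the orbital plane of length at least $2/(1+\eta)$. At leading order this vector is fixed by the GR motion and does not depend on $K$. We can thus apply Eq.~\eqref{eq:prob} to its direction and $\hat{\bs L}$. With probability at least $96.8\%$, the inclination changes during a time $T$ by
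\begin{equation}\label{eq:di}
|\Delta\iota|\ge0.004\,\frac{2\bar\sigma n_b}{1+\eta}\,\lambda T .
\end{equation}
This first-order result needs $\bar\sigma n_b\lambda T\ll1$, which holds at the bound found below. Larger $\lambda$ is handled with a shorter interval, as in Section~\ref{sec:spin}.

\subsection{Bounds on $\sqrt\Lambda$ and $\sqrt{\Lambda_B}$}

PSR B1913+16 has $n_b=2.25\times10^{-4}\ {\rm s^{-1}}$, $e=0.617$, masses $1.438M_\odot$ and $1.390M_\odot$, and $|\tan\iota|=1.08$ \cite{Weisberg}. For $R\le14$ km both stars have $C>0.146$. Equation~\eqref{eq:sigmabound} then gives $\bar\sigma>3.8\times10^{-4}$ and
\begin{equation}\label{eq:rate}
\frac{2\bar\sigma n_b}{1+\eta}>9.5\times10^{-8}\ {\rm s^{-1}}.
\end{equation}
For comparison, the 2PN inclination drift of Ref.~\cite{JYA} has $\frac38(1-2\mu/M)M^2/(a\eta^2)^2\simeq2\times10^{-12}$ in place of $\bar\sigma$. The self-energy term is larger by eight orders of magnitude.

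Three decades of timing give the projected semimajor axis of the pulsar orbit and its drift as \cite{Weisberg}
\begin{equation}
x=2.3418\ {\rm s},\qquad \dot x=(-1.4\pm0.9)\times10^{-14}.
\end{equation}
Because $x\propto\sin\iota$, the apparent drift of the inclination is $|\dot x\tan\iota|/x<1.9\times10^{-14}\ {\rm s^{-1}}$ at three standard deviations.

Conventional contributions to $\dot x$ \cite{DamourTaylor} could partly cancel ours, so we add their magnitudes to this limit. The largest is spin-orbit coupling. Whatever its direction, the spin of body 1 contributes at most \cite{Barker}
\begin{equation}
\left(2+\frac{3m_2}{2m_1}\right)\frac{I_1\Omega_1}{a^3\eta^3}\lesssim1.7\times10^{-14}\ {\rm s^{-1}},
\end{equation}
where we used the 59 ms spin period and $I_1\le\frac25m_1R^2$. We allow the same amount for the unrecycled companion, although it should spin much more slowly. Aberration shifts $x$ by a fraction of order $n_b/(\eta\Omega_1)\simeq3\times10^{-6}$, and we allow $10^{-14}\ {\rm s^{-1}}$ for its change over the $10^9$ s of data. Proper motion and orbital decay together contribute less than $10^{-15}\ {\rm s^{-1}}$.

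The sum gives $|\Delta\iota|/T<7\times10^{-14}\ {\rm s^{-1}}$ for the noncommutative part. Equations~\eqref{eq:di} and \eqref{eq:rate} then imply $\lambda<1.9\times10^{-4}$. By Eq.~\eqref{eq:lambda},
\begin{equation}\label{eq:mainB}
\max\!\big(\sqrt\Lambda,\sqrt{\Lambda_B}\big)<0.12\qquad(95\%\ \text{confidence}).
\end{equation}
This holds for any relative size of $\bs E$ and $\bs B$ and any angle between them, so it bounds all six components at once. For $\Lambda$ alone it is already about four times stronger than the GW result.

Equation~\eqref{eq:mainB} also controls the frame dependence of Eq.~\eqref{eq:main}, which refers to the rest frame of PSR B1937+21. A boost by a small velocity $v$ changes $\Lambda$ by at most $v\Lambda_B+\mathcal O(v^2\Lambda)$. If $\Lambda_B\lesssim\Lambda$, as is implicit in earlier work, the change is negligible. Without that assumption, the two limits together give $\sqrt\Lambda<4.5\times10^{-3}$ in every frame moving at less than 300 km/s relative to the pulsar.

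\section{Conclusion}\label{sec:concl}

The noncommutative source that produces a 2PN force between two bodies also acts within each of them. For a neutron star this self-interaction is finite and is given by Eq.~\eqref{eq:dm}. Its dependence on the spin direction yields $\sqrt\Lambda<2.5\times10^{-3}$, which places the energy scale of $\theta^{0i}$ above about 400 Planck energies. Its dependence on velocity is a preferred-frame effect, and it yields $\sqrt{\Lambda_B}<0.12$.

These results rest on four assumptions.

First, a neutron star enters the Moyal factor with its total momentum. The double pulsar and GW170817 bounds of Ref.~\cite{JYA} share this premise. Applying it to macroscopic bodies has been questioned \cite{Amelino}, and our bounds do not apply if the model is restricted to black holes or to individual particles.

Second, the source inside the star is P or S, and there is no other $\mathcal O(\theta^2)$ coupling. Appendix~\ref{app:b} shows that the torque persists for a much wider class of profiles. An added coupling could cancel it, but restoring $\sqrt\Lambda\simeq0.46$ would require a cancellation to about one part in $10^9$.

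Third, the stellar structure is treated at leading order in compactness and rotation. The quoted confidence levels do not include this truncation.

Fourth, the orientations are random, and the isolated-pulsar bounds use standard beam models. We rely on published fits and have not reanalyzed any data. If accretion aligned the spin of PSR B1937+21 with $\bs\theta$, Eq.~\eqref{eq:crab} takes the place of Eq.~\eqref{eq:main}.

Two extensions would be useful. Equation~\eqref{eq:Laniso} also modulates the eccentricity and the pericenter, and a joint timing analysis of several binaries of known orientation could remove the probabilistic step. A curved-spacetime version of Eq.~\eqref{eq:factor} would allow $\sigma$ and $b$ to be computed for relativistic stars and perhaps for spinning black holes.

\appendix

\section{Lower Bound on the Precession Coefficient}\label{app:b}

We first show that $A>0$. Let $\bar\rho(r)=3m_r/(4\pi r^3)$ and $y=A/\bar\rho$, so that $d\chi=y\,|d\rho_0|$. Equation~\eqref{eq:A} becomes $y=1/\bar\rho+\mathcal Ty$, where
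\begin{equation}
(\mathcal Ty)(r)=\frac{3}{5\bar\rho(r)}\int\min\!\left(1,\frac{r'^5}{r^5}\right)y(r')\,|d\rho_0(r')| .
\end{equation}
Integration by parts gives $\int\min(1,r'^3/r^3)\,|d\rho_0(r')|=\bar\rho(r)$. Hence $\mathcal T$ is a positive operator of norm at most $3/5$ on bounded functions. The unique bounded solution is $y=\sum_{k\ge0}\mathcal T^k(1/\bar\rho)$, which is positive.

It follows that $d\chi\ge0$, and Eq.~\eqref{eq:A} then shows that $A$ does not increase with $r$. Since $m_r\le m$,
\begin{equation}\label{eq:chi}
d\chi\ge A(R)\,dF .
\end{equation}
We have $\int dF=2\int F\,dF=1$, so Eqs.~\eqref{eq:P} and \eqref{eq:S} give $\kappa\ge A(R)\ge1$ in both prescriptions.

Another integration by parts expresses the moment of inertia as
\begin{equation}
I=\frac{8\pi}{3}\int\rho_0r^4dr=\frac25mR^2J,\quad J\equiv\int\frac{r^2}{R^2}\,dF\le1 .
\end{equation}
Evaluate Eq.~\eqref{eq:A} at $r=R$. Using Eq.~\eqref{eq:chi} and then Jensen's inequality,
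\begin{equation}
A(R)\ge1+\frac35A(R)\int\frac{r^5}{R^5}\,dF\ge1+\frac35A(R)\,J^{5/2}.
\end{equation}
Therefore
\begin{equation}
b=\frac{3\kappa}{8J}\,C^2\ge\frac{3C^2}{8\left(J-\frac35J^{7/2}\right)} .
\end{equation}
The expression in parentheses is largest at $J^{5/2}=10/21$, where it equals $\frac57(10/21)^{2/5}<0.531$. Thus $b>0.706\,C^2$, which proves Eq.~\eqref{eq:bbound}.

The torque is not special to P and S. Suppose the quadrupolar part of $\delta\rho$ is any fixed profile $f(r)P_2(\bs n\cdot\bs\theta)$ inside the star, with $f\ge0$ and the same total quadrupole moment, which fixes $\int fr^4dr$. The orientation-dependent energy is $-\frac{4\pi}{5}P_2(\bs s\cdot\bs\theta)\int fU_2r^2dr$. By Eq.~\eqref{eq:Adef}, $\kappa$ is then the average of $\frac53(A-1)$ with weight $fr^4$, so
\begin{equation}
\kappa\ge\tfrac53\,[A(R)-1]>0 .
\end{equation}
For the $n=1$ polytrope, even placing the entire source at the surface leaves $b\simeq0.50\,C^2$. This would weaken Eq.~\eqref{eq:main} by $9\%$.

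\section{Probability of an Unfavorable Orientation}\label{app:prob}

Let $K$ have eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$ and unit eigenvectors $\bs e_i$, with $\lambda=\lambda_1-\lambda_3>0$. As for the optic axes of a biaxial crystal, introduce the unit vectors
\begin{equation}
\bs p_\pm=\sqrt{\frac{\lambda_1-\lambda_2}{\lambda}}\;\bs e_1\pm\sqrt{\frac{\lambda_2-\lambda_3}{\lambda}}\;\bs e_3 .
\end{equation}
Then $K^{ij}=\lambda_2\delta^{ij}+\frac\lambda2(p_+^ip_-^j+p_-^ip_+^j)$. Let $\psi_\pm$ and $\varphi_\pm$ be the polar and azimuthal angles of $\bs p_\pm$ in the frame $(\bs a_1,\bs a_2,\bs a_1\times\bs a_2)$. We have
\begin{equation}
\bs a_1\cdot K\bs a_2=\frac\lambda2\sin\psi_+\sin\psi_-\sin(\varphi_++\varphi_-).
\end{equation}

At fixed $\bs a_1\times\bs a_2$, the angle $\varphi_++\varphi_-$ is uniform modulo $2\pi$. For $0\le z\le1$, the magnitude of its sine is below $z$ with probability $\frac2\pi\arcsin z\le z$. The conditional probability that $|\bs a_1\cdot K\bs a_2|<\tau\lambda$ is therefore at most
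\begin{equation}
\min\!\left(1,\frac{2\tau}{\sin\psi_+\sin\psi_-}\right)\le\sum_\pm\min\!\left(1,\frac{\tau}{\sin^2\psi_\pm}\right),
\end{equation}
where we used the inequality of arithmetic and geometric means.

Each $\cos\psi_\pm$ is uniform on $[-1,1]$. With $z_0=\sqrt{1-\tau}$, the mean of the right side is
\begin{multline}
2\int_0^1\min\!\left(1,\frac{\tau}{1-z^2}\right)dz
=2(1-z_0)+2\tau\operatorname{artanh}z_0\\
=\tau\left[\frac{2}{1+z_0}+2\ln(1+z_0)-\ln\tau\right].
\end{multline}
The sum of the first two terms in brackets increases with $z_0$ and equals $1+\ln4$ at $z_0=1$. This proves Eq.~\eqref{eq:prob}.

\end{document}
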